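\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tile assembly survives random defects in two layers but not in one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each lattice site is permanently blocked, independently, with a small fixed probability. We prove that the abstract Tile Assembly Model remains universal in such a medium as soon as it may use a second layer. One tile set simulates every coherent planar system (a class containing the usual deterministic constructions) at a scale polylogarithmic in the size of the assembly. The same tile set runs any Turing machine, for however long it takes, from a seed that does not depend on the running time. It never produces a wrong result, and with probability as close to 1 as desired it finishes in every order of assembly. With a thicker slab, this holds at every density of open sites above the percolation threshold of $\Z^3$, and that threshold is sharp.

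We also prove that there is no such theorem in the plane. Whatever its tile set and temperature, a planar system that receives three bits separately cannot compute their conjunction with error below a constant determined by the defect density. For directed systems, the probability of computing an $n$-bit conjunction is exponentially small in $n$.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a crystal executes a program by growing. Winfree's abstract Tile Assembly Model (aTAM) describes this growth by square tiles that attach to a seed, one at a time and in arbitrary order, wherever enough of their glues match~\cite{Winfree98,RW}. The model can simulate every Turing machine~\cite{Winfree98}. Doty, Lutz, Patitz, Schweller, Summers, and Woods~\cite{IU} showed that it is also \emph{intrinsically} universal: one tile set, suitably seeded, imitates the growth of any tile assembly system, with a square ``supertile'' in the role of each tile.

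These constructions assume that every site is available. A real crystal meets impurities, flaws in its substrate, and malformed molecules that occupy a site and bind nothing further. Sterling~\cite{Sterling} proposed treating such permanent blockages as the crash failures of self-assembly. One blockage can stop a conventional construction, and a large assembly must expect a positive density of them.

Our topic is whether universality survives a positive density of blockages. It would be a weak answer to design a more redundant tile set for each longer computation. We ask for a \emph{threshold theorem}, in which the tile set and the defect density are fixed once, and computations of every length can be made as reliable as we wish by the choice of seed. We keep the usual requirement that the result be correct in every order of assembly. In particular, tiles cannot detect a blockage by waiting, since a blocked site looks exactly like a slow one.

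This paper proves that the aTAM has a threshold theorem in two layers and has none in one.

The positive result uses three mechanisms. \emph{Junctions} combine two pieces of information inside a percolation cluster. Thick \emph{wires} turn a block of fairly reliable supertiles into one far more reliable supertile, which can be used in the same way again. A \emph{spark} passes from each level of this hierarchy to the next, so that a finite seed grows supertiles of unbounded size and reliability. The negative result identifies a bottleneck that no planar design avoids. Two growing regions may cooperate at many sites, but blocking two of those sites cuts all of them off from a third region.

The results have limits. We treat blocked sites, and we do not obtain a threshold theorem for the wrongly attached tiles of the kinetic model. Our simulation covers a class of deterministic systems, whereas that of~\cite{IU} covers all systems. The planar lower bound uses the worst-case order of assembly, and says nothing about random orders.

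We end the introduction with related work. Proofreading tile sets~\cite{WB,CG} suppress wrong attachments using blocks, and hence tile sets, that grow with the reliability required. Self-healing tile sets~\cite{Healing,CGLW,SCW} regrow tiles that have been removed, so their damaged sites remain usable. The work closest to ours in its fault model is~\cite{Sterling}, where a strengthened consensus problem is shown to be solvable by tile systems in three dimensions but not in two. Cook, Fu, and Schweller~\cite{CFS} used a second layer to compute without cooperation, and the defect-free three-dimensional aTAM is intrinsically universal~\cite{HKPS}.

The idea of correcting faults with a hierarchy of self-simulations is due to G\'acs~\cite{Gacs}. Durand, Romashchenko, and Shen~\cite{DRS} used it, with growing zoom factors, to build Wang tilings that are robust to random holes. Their results concern the existence of tilings, rather than growth that has to find its way past a hole. Self-describing constructions in the defect-free aTAM are due to Becker, Hader, and Patitz~\cite{BHP}. We take the hierarchy from these works, and from~\cite{IU} the idea that each supertile carries its program as a ``genome''.

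\section{Abstract Tile Assembly Model}

We work in $\Z^2$ or $\Z^3$. A \emph{tile type} is a unit square or cube with a \emph{glue} on each side, consisting of a label and a nonnegative integer strength. An \emph{assembly} is a partial map from sites to tile types. Adjacent tiles whose facing glues are equal are bound with the strength of that glue. A \emph{tile assembly system} $\calT=(T,\sigma,\tau)$ consists of a finite tile set, a finite \emph{seed} assembly, and a \emph{temperature} $\tau\geq1$. Every cut of the seed must have strength at least $\tau$. A tile may \emph{attach} at an empty site if its bonds have total strength at least $\tau$.

A \emph{medium} is a set $\Omega$ of \emph{open} sites. The other sites are \emph{blocked}. In a medium the seed is intact, and further tiles attach only at open sites. An assembly is \emph{producible} in $\Omega$ if it results from a finite or infinite sequence of such attachments. It is \emph{terminal} in $\Omega$ if it is producible and admits no further attachment. A system is \emph{directed} if it has exactly one terminal assembly when all sites are open.

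In a \emph{$p$-random medium}, each site is open independently with probability $p$. All probabilities in this paper refer to the medium alone. We write $p_c$ for the critical probability of site percolation on $\Z^3$, and we measure distances in the maximum norm.

\section{Main results}

We first describe the systems to be simulated. A directed planar system at temperature 2, with terminal assembly $\alpha$, is \emph{coherent} if some of its tile types can be assigned \emph{input sides} (one side of strength 2, or two of strength 1) so that the following hold.
\begin{enumerate}
\item The assembly $\alpha$ can be grown from the seed by attaching each tile through its input sides.
\item If a type $t$ has input sides, and the tiles of $\alpha$ adjacent to a site $z$ match all of them, then $\alpha(z)=t$.
\end{enumerate}
This is a variant of the ``standard'' systems of~\cite{BHP}. Once each glue is marked with its direction of use, it covers the familiar counters, rectilinear patterns, and Turing machine simulations.

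The simulator grows in a slab $\Z^2\times\{1,\dots,h\}$, divided into $m\times m\times h$ blocks. As in~\cite{IU}, a \emph{representation function} reads a block and returns either a tile type of $\calT$ or nothing, so that each assembly of the simulator represents a planar assembly.

For computation, some tile types are declared \emph{accepting}, and none of these occurs in a seed. A family of seeds $\sigma_x$, for $x\in\{0,1\}^n$, is a \emph{local encoding} if the seeds have a common domain $D_0\sqcup D_1\sqcup\dots\sqcup D_n$, the tiles on $D_0$ are fixed, and for $i\geq1$ the set $D_i$ is nonempty and connected and its tiles depend only on $x_i$. The sets $D_i$ may be arbitrarily large. Given a Boolean function $f$, the system \emph{errs} on $x$ in $\Omega$ if $f(x)=1$ and some terminal assembly has no accepting tile, or if $f(x)=0$ and some terminal assembly has one.

\begin{theorem}\label{thm:main}
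For every $p>p_c$ there are an integer $h$ and a tile set $U$, used at temperature 2 and growing within a slab of thickness $h$, with the following properties for every rational $0<\delta<1/2$.
\begin{enumerate}
\item[(A)] \emph{Simulation.} For every coherent system $\calT=(T,\sigma,2)$ with terminal assembly $\alpha$, one can compute a seed and a representation function at a scale $m=\poly(|T|,\log(1/\delta))$ such that:
\begin{itemize}
\item In every medium, every assembly sequence represents an assembly sequence of $\calT$, and all tiles lie within distance $3m$ of the blocks of $\alpha$.
\item Let $\beta$ be a finite assembly of $\calT$ grown through input sides. In a $p$-random medium, with probability at least $1-|\beta|\delta$, every terminal assembly represents an assembly containing $\beta$.
\end{itemize}
\item[(B)] \emph{Computation.} For every Turing machine $M$ and input $x$, one can compute a seed of size $\poly(|M|,|x|,\log(1/\delta))$ such that:
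\begin{itemize}
\item If $M$ does not accept $x$, no accepting tile is produced in any medium.
\item If $M$ accepts $x$ in $t$ steps, then in a $p$-random medium, with probability at least $1-\delta$, every terminal assembly has an accepting tile within distance $\poly(|M|,|x|,t,\log(1/\delta))$ of the seed.
\end{itemize}
For fixed $M$, $\delta$, and $|x|$, these seeds form a local encoding.
\end{enumerate}
Moreover, there is a constant $p_0<1$ such that one tile set with $h=2$ works for all $p\geq p_0$.
\end{theorem}

Thus an assembly of $N$ tiles is simulated with high probability at a scale polylogarithmic in $N$. Some growth of the scale is necessary, because a block of bounded size is entirely blocked with probability bounded away from zero.

The value $p_c$ cannot be lowered. Suppose that (B) held for some $p<p_c$, and fix a rational $p'\in(p,p_c)$. Given a seed, we can search for a radius that open paths from the seed reach with probability less than $1/2$ at density $p'$, and hence at density $p$. Then $M$ accepts $x$ exactly when an accepting tile can be produced without leaving that radius. This would decide the halting problem.

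\begin{theorem}\label{thm:plane}
Consider any planar tile set, at any temperature, with any local encoding, in a $(1-\eps)$-random medium.
\begin{enumerate}
\item[(a)] Suppose that $f(x)=1$ and that there are three bits of $x$, flipping any one of which makes $f$ zero. Then on one of these four inputs the system errs with probability at least $\eps^6/4$.
\item[(b)] Let $f$ be the conjunction of $n\geq4$ bits. Suppose that the system never errs when all sites are open, and that it is directed on input $1^n$. Then on that input an accepting tile is producible with probability at most $(1-\eps^{60})^{\lfloor n/4\rfloor/181}$.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:overview}--\ref{sec:base} prove Theorem~\ref{thm:main}. Section~\ref{sec:plane} proves Theorem~\ref{thm:plane} and can be read on its own.

\section{High-level description of construction}\label{sec:overview}

\subsection{The two problems of growing among blockages}

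It is easy to carry one symbol past blockages. We reserve a wide region and let tiles bearing that symbol spread through it by strength-2 bonds.

The first problem is to combine two symbols. A tile can read two regions by binding to both, but its site may be blocked. We therefore need many sites, each connected to both input regions and to the output region. Three such sites already give a $K_{3,3}$ minor. This is why we need a second layer, and it is the source of Theorem~\ref{thm:plane}.

The second problem is that a fixed tile set can hard-code regions of only a fixed width, while a long computation meets clusters of blockages of every size. Wider regions have to be measured out by a computation, which must itself survive the blockages.

\subsection{Basic protocol}

We interpose an abstract machine, called a \emph{board}. It is a planar array of cells with write-once registers. Each register value begins with a program that says how to fill neighboring registers. Some cells are \emph{bad}. A bad cell may fail to write, but it never writes a wrong value.

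Tiles implement a board with short values, which we call level 0. A fixed program makes a large square of level-$(k-1)$ cells act as one level-$k$ cell with longer values. The large cell works unless many of its small cells are bad, so the probability of a bad cell falls rapidly with $k$. To simulate $\calT$, we run it on a sufficiently high level. To run a machine for an unknown time, we let each level start the next one.

\section{Supertile layout}\label{sec:layout}

\subsection{Boards}

Let $\Delta=\{0,\pm e_1,\pm e_2\}$. A board has a \emph{cell} for each $z\in\Z^2$. Each cell has twelve \emph{registers}, named $H_d$ and $V_d$ for $d\in\Delta$, together with $P_1$ and $P_2$. An \emph{operation} $o$ specifies, relative to a cell $z$, a \emph{target} register in $z$ and two \emph{source} registers in cells of $z+\Delta$. The sources may coincide with each other, but not with the target. There are finitely many operations. A \emph{rule} is a partial function $F(o,a,b)$ that gives the value of the target when the sources hold $a$ and $b$.

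An \emph{entry} is a register together with a value. A \emph{state} is a set of entries with at most one value per register. For a state $B$, let $F(B)$ be the set of entries obtained by applying one operation to entries of $B$. A \emph{blueprint} is a state $B$ with $F(B)\subseteq B$.

Given a blueprint and a division of the cells into good and bad, call a set of the blueprint's registers \emph{closed} if it has the following property. Whenever it contains both sources of an operation, $F$ is defined on their values, and the target lies in a good cell, it also contains the target.

The next lemma, proved in Section~\ref{sec:base}, is all that we need to know about tiles. Each cell corresponds to an $m_0\times m_0\times h$ block. Each register has a \emph{region} of sites, lying within the $3\times3$ blocks around its cell.

\begin{lemma}\label{lem:base}
Let $F$ be a rule with finitely many values, let $\eta>0$, and let $p>p_c$. There are $m_0$, $h$, a tile set, and a definition of good cells with the following properties. Each cell is good with probability at least $1-\eta$, and this event depends only on the medium in the $3\times3$ blocks around the cell. For every finite state $S$ of \emph{initial} entries there is a seed such that, for every blueprint $B\supseteq S$ and every medium:
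\begin{enumerate}
\item Every tile that attaches lies in the region of a register of $B$ and carries that register's value.
\item The first tile of a region lies in the block of its own cell. Unless the register is initial, that tile comes after tiles in both source regions of an operation that produces its value.
\item Every terminal assembly determines a closed set of \emph{secure} registers. This set contains all initial registers of good cells, and each secure register has a tile in its region.
\end{enumerate}
The seed can be laid over any finite connected set of cells containing those of $S$. Its part in each block is connected, has a fixed shape, touches the parts in adjacent blocks, and depends on $S$ only through the entries of that cell, which can be read from it. For all $p$ sufficiently close to 1, a single tile set with $h=2$ suffices.
\end{lemma}

\subsection{The universal rule}

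Values are strings over $\{0,1,\star\}$ that begin with a self-delimiting binary program. Fix a universal Turing machine with polynomial overhead. The rule $F_\ell(o,a,b)$, on values of length at most $\ell$, runs the program at the head of $a$ on the input $(o,a,b)$ for $\ell$ steps of this machine. It is defined if the run halts with a value of length at most $\ell$, and it returns that value.

For large $\ell$, put $w=\ell^3$. We express $F_\ell$ as a circuit over a fixed finite alphabet containing $0$, $1$, $\star$, and a blank. Each cell has \emph{variables} and \emph{gates}, both numbered $0,\dots,w-1$. A gate of cell $z$ reads two variables of cells in $z+\Delta$. When both have symbols, it applies a partial function to them and writes the result to a variable of $z$. Variable 0 and the last $\ell$ gates are reserved for Section~\ref{sec:spark}, and unused gates do nothing.

Each register is stored in $\ell$ variables, padded with blanks. Each operation has its own acyclic subcircuit, which reads the $2\ell$ variables of its sources. Its \emph{internal} variables are written by one gate each, and they use a work symbol in place of $\star$. Its $\ell$ \emph{output gates} write the symbols of $F_\ell(o,a,b)$ to the target if that value is defined, and write nothing otherwise. Each output gate depends on all $2\ell$ source variables, so it cannot act until both sources are complete.

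The usual tableau of a Turing machine computation gives such a subcircuit with $O(\ell^2)$ gates. To obtain the last property, we pass the halting flag along a chain of gates that reads every source variable, and give the result to each output gate. By the regularity of the tableau, the description of gate $g$ can be computed from $\ell$ and $g$ in time $\poly(\log\ell)$.

\subsection{Wires}

We now describe a program $C$ with which one board implements this circuit for another. Group the cells of the lower board into $w^2\times w^2$ squares, one for each upper cell. Divide the rows of a square into $w$ \emph{horizontal bands} of $w$ rows each, numbered from the bottom. Divide its columns into \emph{vertical bands} in the same way. The square of the upper cell $z$ contains the following disjoint wires.
\begin{itemize}
\item Wire $(d,i)$ consists of the $H_d$ registers in horizontal band $i$ and the $V_d$ registers in vertical band $i$. It carries variable $i$ of the upper cell $z+d$.
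\item For $j=1,2$, the $j$th \emph{pin} of gate $g$ consists of the $P_j$ registers in vertical band $g$. It carries the $j$th input of that gate.
\end{itemize}

A register of a wire carrying the symbol $\gamma$ holds the value $\langle C,\ell,\rho,\gamma\rangle$, where $\rho$ is the position of its cell in the square. We encode these tuples so that the string contains $\star$ exactly when $\gamma=\star$. The program $C$ performs the following operations, updating $\rho$ as needed, and no others.
\begin{description}
\item[Spread.] Copy a symbol to the same register of an adjacent cell, within the same wire and square. In a cell lying in both horizontal band $i$ and vertical band $i$, copy between $H_d$ and $V_d$.
\item[Export.] Across the vertical boundary from the square of $z+d$ into that of $z$, copy from $H_0$ to $H_d$ of the adjacent cell. Across a horizontal boundary, copy from $V_0$ to $V_d$ likewise.
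\item[Read.] If the $j$th input of gate $g$ is carried by wire $(d,i)$, copy from $H_d$ to $P_j$ in any cell of horizontal band $i$ and vertical band $g$.
\item[Write.] If gate $g$ writes variable $i$, apply its function to $P_1$ and $P_2$ in any cell of horizontal band $i$ and vertical band $g$, and put the result in $H_0$.
\end{description}
These values have length $O(\log\ell)$, and each operation takes time $\poly(\log\ell)$.

\subsection{Levels}

Fix a large absolute constant $\ell_0$, and put $\ell_{k+1}=\ell_k^2$. \emph{Level $k$} is a board with rule $F_{\ell_k}$. For $k\geq1$, it is implemented on level $k-1$ by the program $C$ with parameter $\ell_k$. We take $\ell_0$ so large that the circuits above exist for all $\ell\geq\ell_0$, that $C$ with parameter $\ell_k$ stays within the length and time bound $\ell_{k-1}$, and that
\begin{equation}\label{eq:large}
\ell^{24}\,2^{-\ell}\leq 1/2\qquad\text{for all }\ell\geq\ell_0.
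\end{equation}

Let $U$ be the tile set given by Lemma~\ref{lem:base} for $F=F_{\ell_0}$ and $\eta=2^{-\ell_0}$. Its accepting tiles are the region tiles whose value contains $\star$. Since $F$ and $\eta$ are absolute, the last sentence of the lemma supplies $p_0$.

A level-$k$ cell occupies a block of side
\[
m_k=m_0\prod_{j=1}^k\ell_j^6\leq m_0\,\ell_k^{12}.
\]
For $k\geq1$, call a level-$k$ cell \emph{good} if fewer than $\ell_k^3/2$ cells of its square are bad.

To make a register of level $k$ initial, we make initial all $H_0$ registers in the horizontal bands of its $\ell_k$ variables, with the corresponding values. Repeating this down to level 0 specifies a seed.

\section{Correctness of construction}\label{sec:correctness}

We show that good cells are common, that no wrong value is ever written, and that good cells complete their work.

\begin{lemma}\label{lem:prob}
A level-$k$ cell is bad with probability at most $2^{-\ell_k}$.
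\end{lemma}
\begin{proof}
This holds for $k=0$. At every level, goodness depends only on the medium in the surrounding $3\times3$ blocks. Hence cells that are congruent modulo 3 are mutually independent. A bad level-$k$ cell contains $t=\lceil\ell_k^3/18\rceil$ bad cells in one of the nine congruence classes. Its square has $\ell_k^{12}=\ell_{k-1}^{24}$ cells. By induction and~\eqref{eq:large}, the probability of this is at most
\[
\bigl(\ell_{k-1}^{24}\,2^{-\ell_{k-1}}\bigr)^t\leq2^{-t}\leq2^{-\ell_k}.\qedhere
\]
\end{proof}

For a level-$k$ state $B$, define a level-$(k-1)$ state $E(B)$, its \emph{expansion}, as follows. Give the variables of each register of $B$ their symbols. Evaluate all internal variables that can be evaluated, but apply no output gate. Then fill every wire and pin whose variable has a symbol. The map $E$ is monotone, and each entry of $E(B)$ depends on finitely many entries of $B$.

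\begin{lemma}\label{lem:sound}
If $B'$ is a state containing $B\cup F_{\ell_k}(B)$, then $F_{\ell_{k-1}}(E(B))\subseteq E(B')$. In particular, the expansion of a blueprint is a blueprint.
\end{lemma}
\begin{proof}
Spreading, exporting, and reading copy a symbol between registers that carry the same variable, so their results lie in $E(B)$. A write to an internal variable reproduces the symbol assigned in $E(B)$. If an output gate writes, then all its source variables have symbols, so both sources of its operation are in $B$. It therefore writes a symbol of an entry of $F_{\ell_k}(B)$, and the result lies in $E(B')$.
\end{proof}

Suppose now that $B_k$ is a blueprint containing the initial entries of level $k$, and put $B_{j-1}=E(B_j)$ for $1\leq j\leq k$. Lemma~\ref{lem:base} applies to $B_0$. Fix a medium and a terminal assembly.

A row or column of a square is \emph{clean} if all its cells are good. The \emph{lines} of a wire are the rows of its horizontal band, for its $H$ registers, and the columns of its vertical band, for its other registers. A wire or pin is \emph{on} if it has a secure register in one of its clean lines. Recursively, a register above level 0 is \emph{secure} if its cell is good and wire $(0,i)$ is on for each of its variables $i$.

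\begin{lemma}\label{lem:live}
At every level, the secure registers form a closed set containing the initial registers of good cells.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:base} gives the claim at level 0. Assume it one level below, and consider a good square. More than half the lines of each of its bands are clean. In particular, every variable of an initial register has a clean row of initial registers, so its wire is on.

Suppose that a wire is on. Spreading secures the whole clean line that contains its secure register. Any two clean rows of a band are joined by a clean column of the square, and any two clean columns by a clean row. The two bands of a wire meet at the intersection of a clean row and a clean column. So all registers in all clean lines of the wire are secure.

If two adjacent squares are good, each band running across their boundary has a line that is clean in both. Exporting along this line turns on the neighbor's copy of any wire $(0,i)$ that is on.

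Finally, suppose that both input wires of gate $g$ are on and that its function is defined on their symbols. A clean column of band $g$ meets a clean row of each input wire, so reading turns on both pins. This column also meets a clean row of the output wire, so writing turns on that wire.

Now take an operation that is defined on two secure sources and has its target in a good cell. The source variables are exported to the target's square. The gates of the subcircuit then turn on their wires in topological order, and the target is secure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
Let $P$ be a program containing $T$ and its input sides. It stores a tile type $t$ as $\langle P,t\rangle$ in register $H_0$. Given the $H_0$ registers of one or two neighboring cells, it returns a type whose input sides are exactly those sides and are matched by those neighbors, if there is such a type. Let $k$ be least such that $P$ fits the bound $\ell_k$ and $2^{-\ell_k}\leq\delta$. Then $m=m_k$ is polynomial in $|T|$ and $\log(1/\delta)$. By coherence, $\alpha$ defines a level-$k$ blueprint $B_k$. Make the registers of $\sigma$ initial.

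In any producible assembly, call a level-0 register \emph{visible} if it is initial or its region contains a tile. Call a higher register visible if, for each of its variables $i$, wire $(0,i)$ contains a visible register. By Lemma~\ref{lem:base}, the visibility and value of a register can be read from its own block, and the value agrees with the blueprint. A block represents the tile type in its $H_0$ register once that register is visible.

We claim that a register that is not initial becomes visible only after both sources of an operation producing it. At level 0 this is Lemma~\ref{lem:base}(2). At a higher level, start from a visible register on the wire of one of its variables, and apply the claim for the level below backward in time. After finitely many spreads we reach a write by an output gate. Each write traces back through both pins to the wires $(0,i)$ of both input variables. Since an output gate depends on every source variable, both sources were already visible. This proves the claim. Hence each supertile appears after neighbors that match its input sides, and the represented sequence is an assembly sequence of $\calT$.

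The entries of $E(B)$ lie within two upper cells of those of $B$. So all tiles lie within distance $2(m_k+\dots+m_1)+m_0\leq3m$ of the blocks of $\alpha$.

By Lemma~\ref{lem:prob}, all cells of $\beta$ are good with probability at least $1-|\beta|\delta$. In that case Lemma~\ref{lem:live}, applied along the growth of $\beta$, shows that their registers are secure in every terminal assembly. Secure registers are visible, by induction on the level.
\end{proof}

\section{The spark}\label{sec:spark}

So far the seed has supplied the program of every level. For Theorem~\ref{thm:main}(B), the assembly must create new levels itself.

Let $u$ be a binary string consisting of a description of $M$ followed by $x$. We modify $C$ to a program $C^+$ whose values $\langle C^+,\ell,\rho,\gamma,u\rangle$ also carry $u$. In its circuit, the $\ell$ reserved gates are additional output gates. They read variable 0 of their own cell and, if it has any symbol, write to register $H_0$ the string
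\[
s_\ell=\langle C^+,\ell^2,(0,0),\gamma_\ell,u\rangle,
\qquad
\gamma_\ell=\begin{cases}\star&\text{if $M$ accepts $x$ within $\ell^\theta$ steps,}\\ 1&\text{otherwise.}\end{cases}
\]
Here $\theta>0$ is a small rational constant. The string $s_\ell$ is the value held by the corner cell of a square at the next level when variable 0 of that square carries $\gamma_\ell$. Setting variable 0 at one level therefore sets it at the next.

The program $C^+$ can compute $s_\ell$, because its own text and $u$ are part of its argument. Its running time is bounded by a fixed polynomial in $|u|+\log\ell+\ell^\theta$. We choose $\theta$ so small that this is at most $\sqrt\ell$ whenever $\ell$ exceeds a suitable polynomial in $|u|$. Let $k_0\geq1$ be least such that $2^{1-\ell_{k_0}/2}\leq\delta$ and, for every $k\geq k_0$, the program $C^+$ with parameter $\ell_{k+1}$ fits the bound $\ell_k$ by this estimate. Then $\ell_{k_0}=\poly(|u|,\log(1/\delta))$.

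Levels below $k_0$ run $C$, and all other levels run $C^+$. For $k>k_0$, let $\xi_k$ be the level-$k$ entry that puts $s_{\ell_k}$ in register $H_0$ of the cell at the origin. Define $\xi_{k_0}$ in the same way, but always with the symbol 1 in place of $\gamma_{\ell_{k_0}}$. The seed is obtained by making $\xi_{k_0}$ initial, and it is laid over the whole block of that cell. It has the required size. Each bit of $x$ is one variable of $\xi_{k_0}$ and affects only the part of the seed in one horizontal band. Hence the seeds form a local encoding.

\begin{proof}[Proof of Theorem~\ref{thm:main}(B)]
We first construct blueprints for all levels at once. For $k\geq k_0$ and a level-$(k+1)$ state $B$, define $E^+(B)$ as we defined $E(B)$, using the values of $C^+$ and also giving variable 0 of the origin cell the symbol carried by $\xi_k$. Thus $\xi_k\in E^+(B)$. The reserved gates can write only the symbols of $\xi_{k+1}$. So the proof of Lemma~\ref{lem:sound} gives
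\begin{equation}\label{eq:plus}
F_{\ell_k}(E^+(B))\subseteq E^+(B')
\quad\text{for every state }B'\supseteq B\cup F_{\ell_{k+1}}(B)\cup\{\xi_{k+1}\}.
\end{equation}

For all $k\geq k_0$, put $B_k^0=\emptyset$ and $B_k^{n+1}=E^+(B_{k+1}^n)$. These are states, they increase with $n$, and $\xi_k\in B_k^1$. We claim that $F_{\ell_k}(B_k^n)\subseteq B_k^{n+1}$ for all $k\geq k_0$. This is trivial for $n=0$. If it holds for $n$, then~\eqref{eq:plus} with $B=B_{k+1}^n$ and $B'=B_{k+1}^{n+1}$ gives it for $n+1$. Hence $B_k=\bigcup_nB_k^n$ is a blueprint, and $B_k=E^+(B_{k+1})$. For $1\leq k\leq k_0$, put $B_{k-1}=E(B_k)$. Lemma~\ref{lem:live} and its proof apply unchanged.

Suppose that $M$ does not accept $x$. Then no $\xi_k$ contains $\star$. Internal variables never hold $\star$, so by induction on $n$ no $B_k^n$ contains it, and neither does $B_0$. By Lemma~\ref{lem:base}(1), no accepting tile attaches in any medium.

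Now consider the event that, for every $k>k_0$, the bottom row of the square of the level-$k$ origin cell is clean. By Lemma~\ref{lem:prob} and~\eqref{eq:large}, it fails with probability at most
\[
\sum_{k\geq k_0}\ell_k^{12}\,2^{-\ell_k}\leq\sum_{k\geq k_0}2^{-\ell_k/2}\leq\delta.
\]
On this event the origin cells of all levels $k\geq k_0$ are good, since each lies in such a row. Fix any terminal assembly. The register of $\xi_{k_0}$ is initial, and hence secure. If the register of $\xi_k$ is secure, then it lies in a clean row of the wire of variable 0, so that wire is on. As in the proof of Lemma~\ref{lem:live}, the reserved gates turn on their outputs, and the register of $\xi_{k+1}$ is secure. So all these registers are secure.

Suppose that $M$ accepts in $t$ steps, and let $k>k_0$ be least with $\ell_k^\theta\geq t$. Then $\xi_k$ contains $\star$. A secure register containing $\star$ has a secure register containing $\star$ in its square. Descending to level 0, we find an accepting tile. Its distance from the seed is $O(m_k)$, and $\ell_k\leq\max(\ell_{k_0}^2,t^{2/\theta})$.
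\end{proof}

\section{Regions and junctions}\label{sec:base}

This section proves Lemma~\ref{lem:base}.

\subsection{Geometry}

We begin with a periodic layout in two layers. It has a connected region for each register and one further set, the \emph{scaffold}, all pairwise disjoint. The part of the scaffold in each block is connected and touches the parts in the four adjacent blocks.

A \emph{junction} consists of three sites forming an L in one layer. The middle site is its target, and the ends are its sources. For each operation at a cell, the block of that cell contains a junction whose sites lie in the target and source regions of the operation. For each register of the cell, it also contains a \emph{seed junction}, with target in that register's region and both sources in the scaffold. Different junctions are disjoint.

To obtain such a layout, place the junctions apart from one another in a block. Draw the required connections periodically as curves in the plane, with only transversal double crossings, keeping each region within the $3\times3$ blocks around its cell. Refine the grid, and at each crossing lift one curve to the second layer.

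Now replace each site by a cube of side $L$, so that $h=2L$. The three cubes of a junction share a vertical edge. The $L$ sites of the target cube along this edge are its \emph{gate sites}. Each gate site has one neighbor in each source cube, and we call these its \emph{feeders}.

\subsection{Tile types}

Every glue of positive strength on a region tile is labeled with a value and with the position of its lattice edge modulo the horizontal periods. Thus tiles attach only at their intended positions.

For each position in a region and each value $a$, there is a \emph{plain tile} carrying $a$. It has a strength-2 glue with value $a$ on each side facing the same region. If its site is a feeder, it also has a strength-1 glue with value $a$ facing the gate site. Its other sides are null.

For each gate site of an operation $o$ and each pair $a,b$ with $F(o,a,b)=c$, there is a \emph{gate tile} carrying $c$. It is the plain tile for $c$, with additional strength-1 glues of values $a$ and $b$ facing the two feeders. Seed junctions have gate tiles with $a=b=c$.

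The seed fills the scaffold in the chosen blocks. Its tiles are joined by a special strength-2 glue, which appears only on sides facing other seed tiles. At the seed junction of an initial register, the feeders display the initial value with strength 1. Finitely many scaffold tile types suffice for all seeds. None of them can ever attach, since the special glue is never exposed and each has at most one other glue, of strength 1.

Only gate tiles have two glues of strength 1. So a tile attaches either by a strength-2 bond to a tile of its own region carrying the same value, or as a gate tile bound to both feeders. Parts (1) and (2) of the lemma follow by induction on the attachments. A gate tile that attaches by a strength-2 bond may display incorrect values toward its feeders. This is harmless, because one such glue cannot attach a tile.

\subsection{Good cells}

For $p$ close to 1, take $L=1$ and call a cell good if its $3\times3$ blocks contain no blocked site. In this case the \emph{main cluster} of a region is the whole region.

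For general $p>p_c$ we use the following theorem. Clusters in a cube are formed by open paths within that cube, and a cluster is \emph{crossing} if it meets all six faces.

\begin{theorem}[Penrose and Pisztora~\cite{PP}]\label{thm:pp}
Let $p>p_c$ and $0<\kappa<1$. There is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$ a cube of side $n$ has a crossing cluster and no other cluster of diameter at least $\kappa n$.
\end{theorem}

We first deduce that there is $b>0$ such that, for every $j$, a given corner of a cube of side $2^j$ lies in a crossing cluster with probability at least $b$. Let $Q_i$ be nested cubes of sides $2^i$ sharing this corner. For large $i_0$, with probability at least $1/2$, the event of Theorem~\ref{thm:pp} with $\kappa=1/4$ holds in every $Q_i$ with $i\geq i_0$. Each of their crossing clusters is then contained in the next. So for $j\geq i_0$, with probability at least $1/2$, a crossing cluster of $Q_j$ meets $Q_{i_0}$. This event is increasing, as is the event that all of $Q_{i_0}$ is open. The Harris inequality gives the claim with $b=p^{|Q_{i_0}|}/2$, and this bound also covers $j<i_0$.

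Let $J\geq2$ and $L\geq2J$ be powers of two, and put $\kappa=1/(2J)$. Call a cell \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] The event of Theorem~\ref{thm:pp} holds in every cube of the cell's regions, and in every cube of side $L$ that lies halfway between two face-adjacent cubes of one such region.
\item[(G2)] Every junction in the cell's block has a gate site such that this site and its two feeders each lie in a cluster of diameter at least $\kappa L$ in their own cubes.
\end{enumerate}

Cut the edge of a junction into $J$ equal intervals. The lowest gate site of an interval and its two feeders are corners of three cubes of side $L/J$, one inside each cube of the junction. These $3J$ small cubes are disjoint, and a crossing cluster of one has diameter $L/J-1\geq\kappa L$. So (G2) fails at a junction with probability at most $(1-b^3)^J$. The numbers of junctions and cubes per cell do not depend on $J$ or $L$. Choosing first $J$ and then $L$ large makes a cell good with probability at least $1-\eta$.

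Under (G1), the crossing clusters of two adjacent cubes of a region each contain a path of diameter at least $L/2-1\geq\kappa L$ in the halfway cube. They are therefore joined inside that cube. Hence all crossing clusters of the region belong to one open cluster of the region, its \emph{main cluster}. This cluster contains every cluster of diameter at least $\kappa L$ in any cube of the region.

With either definition of goodness, call a register \emph{secure} in a terminal assembly if its cell is good and its main cluster is filled. A main cluster that contains one tile is filled, since plain tiles spread through it. Suppose that an operation is defined on two secure sources and has its target in a good cell. Its junction has a gate site in the main cluster of the target, with feeders in the main clusters of the sources. The feeders are filled, so by terminality the gate site is filled. Hence the target is secure. The same argument at a seed junction shows that initial registers of good cells are secure. This proves part (3) and completes the proof of Lemma~\ref{lem:base}.\qed

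\section{The plane}\label{sec:plane}

Give each seed tile a color. A \emph{monochromatic attachment} is one in which the new tile's bonds to tiles of a single color have total strength at least $\tau$. The new tile receives that color. An assembly grown in this way is \emph{saturated} in a medium if no monochromatic attachment is possible at an open site.

The connected components of the color classes are \emph{pieces}. Monochromatic growth never increases the number of pieces. An empty site is \emph{mixed} if it is adjacent to tiles of two colors. Say that a tile \emph{uses at most two colors} if it can be produced by a finite sequence of attachments, at open sites outside the seed, that relies on seed tiles of at most two colors. Such a sequence remains valid if the other seed tiles are changed.

\begin{lemma}\label{lem:cut}
Let $\beta$ be a planar assembly with $r\geq3$ pieces that is saturated in $\Omega$. There is a set $Z$ of at most $r(r-1)(r-2)$ open mixed sites such that, however $\beta$ continues to grow in a medium contained in $\Omega\setminus Z$, every new tile uses at most two colors.
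\end{lemma}
\begin{proof}
Let $W$ be the set of empty open sites. For pieces $P,Q$ of different colors, a \emph{$PQ$-site} is a site of $W$ adjacent to both. For a third piece $R$, consider paths in $W$ that begin next to $R$ and stop at the first $PQ$-site they reach. Let $Z(P,Q;R)$ be the set of sites at which such paths stop.

This set has at most two elements. If it had three, let $R'$ be the union of $R$ with three corresponding paths, omitting their last sites. Then $P$, $Q$, and $R'$ would be disjoint connected sets, each avoiding all three sites and adjacent to all three. This is a $K_{3,3}$ minor in the planar grid, which is impossible.

Let $Z$ be the union of these sets. There are at most $r(r-1)(r-2)/2$ choices of $\{P,Q\}$ and $R$, which gives the bound on $|Z|$.

Let $K$ be a component of $W\setminus Z$. Tiles placed in $K$ can bind only to one another and to $\beta$. If $K$ has no mixed site, it stays empty, because its first tile would be a monochromatic attachment. If $K$ contains a $PQ$-site, then it touches no third piece $R$, since otherwise it would contain a site of $Z(P,Q;R)$. Every tile placed in $K$ then relies only on $P$ and $Q$, and hence on seed tiles of two colors.
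\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(a)]
Partition the seed into three connected color classes, each containing the set $D_i$ of one of the three bits. This can be done by starting with those sets and repeatedly giving an uncolored seed site the color of a neighbor.

We explore the random medium $\Omega$ from $\sigma_x$. Go through a fixed list in which every triple of a site, a tile type, and a color occurs infinitely often. Whenever the triple describes a monochromatic attachment at an empty site, inspect that site, and attach the tile if it is open. Let $\beta$ be the limit. Let $\Omega^*\supseteq\Omega$ consist of all sites except those inspected and found blocked. Then $\beta$ is saturated in $\Omega^*$ and has three pieces. The proof of Lemma~\ref{lem:cut} gives a set $Z$ of at most six sites, determined by the exploration.

No site of $Z$ was inspected, since each inspected site is either filled or outside $\Omega^*$. For each finite set $Y$, the event $Z=Y$ is therefore unaffected by changing the medium on $Y$. Hence
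\[
\Pr[\text{all sites of $Z$ are blocked}]=\sum_Y\eps^{|Y|}\Pr[Z=Y]\geq\eps^6.
\]

When all sites of $Z$ are blocked, extend $\beta$ to a terminal assembly in $\Omega$. If it has no accepting tile, the system errs on $x$. Otherwise some accepting tile uses at most two colors. Flip the bit belonging to an unused color. The same tile can still be produced in $\Omega$, so the system errs on the flipped input. The four error probabilities thus sum to at least $\eps^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(b)]
Partition the seed for $1^n$ into $n$ connected parts, the $i$th containing $D_i$, and take a spanning tree of their adjacency graph. More than half the vertices of a tree have degree at most 2, so we can form $\lfloor n/4\rfloor$ disjoint pairs of such vertices. Give each part its own color, and grow a saturated assembly with all sites open. Let $A_i$ be its $i$th color class.

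For one pair $\{i,j\}$, merge all the other colors into a third color and saturate again. The classes $A_i$ and $A_j$ do not grow, since they were already saturated. Deleting $i$ and $j$ leaves at most three components of the tree, so there are at most five pieces. Lemma~\ref{lem:cut} gives a set $Z_{ij}$ of at most 60 sites. They are mixed, so each is adjacent to $A_i$ or $A_j$.

Extend this assembly to a terminal assembly $\beta_{ij}$ in $\Z^2\setminus Z_{ij}$. It has no accepting tile. Indeed, such a tile would use at most two of the three colors, so it could also be produced on an input containing a zero, with all sites open.

Since the system is directed, any two assemblies producible in any media agree wherever both are defined. It follows that in a medium blocking $Z_{ij}$, every producible assembly is contained in $\beta_{ij}$. Otherwise its first tile outside $\beta_{ij}$ could attach to $\beta_{ij}$. So blocking $Z_{ij}$ prevents acceptance, whatever else is blocked.

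A site is adjacent to at most four of the classes $A_i$, so it belongs to at most four of the sets $Z_{ij}$. Each of these sets therefore meets at most 180 others, and we can choose at least $\lfloor n/4\rfloor/181$ pairwise disjoint ones. Each is entirely blocked with probability at least $\eps^{60}$, independently of the others. This gives the stated bound.
\end{proof}

\end{document}
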